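\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{conj}{Conjecture}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{clm}[thm]{Claim}

\newcommand{\F}{\mathbb{F}_2}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\rk}{rk}

\title{On the inducibility of the tight five-cycle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Falgas-Ravry and Vaughan conjectured that the inducibility of the $3$-uniform tight cycle on five vertices is $3/16$, which is its density in the random two-graph. We disprove this conjecture: blow-ups of a hypergraph on $496$ vertices give a density greater than $0.1913$. More generally, we show that the random two-graph does not attain the inducibility of any hypergraph on five or more vertices, although it does so for a hypergraph on four vertices.
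\end{abstract}

\section{Introduction}

Let $F$ be a $3$-uniform hypergraph (a \emph{$3$-graph}) with $k$ vertices. Given another $3$-graph $H$, write $N(F,H)$ for the number of vertex subsets of $H$ which induce a copy of $F$. The \emph{inducibility} of $F$ is
\[
I(F)=\lim_{n\to\infty}\ \max_{|V(H)|=n}\frac{N(F,H)}{\binom nk}.
\]
For graphs, this parameter goes back to Pippenger and Golumbic~\cite{PG}, who conjectured that the iterated blow-up is the best construction for every cycle of length at least five. Balogh, Hu, Lidick\'y, and Pfender~\cite{BHLP} confirmed this for the pentagon, and the preprints~\cite{LC,LPC} prove it for all sufficiently long cycles. Small graphs have been studied systematically~\cite{BGLLPS,EL}, but the inducibility of the four-vertex path $P_4$ remains unknown.

Small $3$-graphs were considered by Falgas-Ravry and Vaughan~\cite{FV}. Using flag algebras~\cite{Raz}, they obtained several exact values, among them $3/4$ for the $3$-graph with four vertices and two edges. One of the cases they left open is the \emph{tight five-cycle} $C_5$, which has vertex set $\mathbb{Z}_5$ and edges $\{i,i+1,i+2\}$. They gave the bounds $3/16\le I(C_5)<0.1989$ and made the following conjecture.

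\begin{conj}\label{conj:FV}
$I(C_5)=3/16$.
\end{conj}

Both $3/4$ and $3/16$ can be obtained from one construction. Take the random graph $G(n,1/2)$, and let a triple of vertices be an edge if it spans an odd number of edges of this graph. The resulting $3$-graph is the \emph{random two-graph}. We denote by $r(F)$ the probability that a fixed set of $k$ of its vertices induces a copy of $F$. Clearly $I(F)\ge r(F)$, and Conjecture~\ref{conj:FV} says that equality holds for $C_5$.

Our main result is that the conjecture is false.

\begin{thm}\label{thm:C5}
$\displaystyle I(C_5)\ge \frac{176715}{923521}>0.1913$.
\end{thm}

This closes about one third of the gap between the previous bounds. We do not determine the exact value of $I(C_5)$. The proof is an exact count in a family of $3$-graphs defined by quadratic forms over $\F$, and it needs no computer assistance. The first members of the family are listed in Table~\ref{tab:values}.

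\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|}
\hline
Construction & Number of parts & Lower bound & Approximation\\\hline
random two-graph & -- & $3/16$ & $0.187500$\\\hline
blow-up of $H(Q_3^-)$ & $28$ & $405/2401$ & $0.168680$\\\hline
blow-up of $H(Q_4^-)$ & $120$ & $119/625$ & $0.190400$\\\hline
blow-up of $H(Q_5^-)$ & $496$ & $176715/923521$ & $0.191349$\\\hline
blow-up of $H(Q_6^-)$ & $2016$ & $110825/583443$ & $0.189950$\\\hline
\end{tabular}
\caption{Lower bounds on the inducibility of the tight five-cycle.}\label{tab:values}
\end{table}

Jain, Michelen, and Wei~\cite{JMW} proved that a binomial random graph of density strictly between $0$ and $1$ never attains the inducibility of a graph with at least two vertices. The value $3/4$ above shows that the same statement fails for the random two-graph. Our second theorem shows that there is no such exception on more than four vertices.

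\begin{thm}\label{thm:all}
Every $3$-graph $F$ on at least five vertices satisfies $I(F)>r(F)$.
\end{thm}

The $3$-graphs in our constructions are the classical orthogonal two-graphs, see Seidel~\cite{Sei} and Taylor~\cite{Tay}. The idea that quadratic forms over $\F$ can outperform a random construction is due to Thomason~\cite{Tho}, who used it to disprove Erd\H{o}s's conjecture on monochromatic cliques. Even-Zohar and Linial~\cite{EL} applied related constructions to the inducibility of $P_4$.

Section~\ref{sec:prelim} collects the standard facts on two-graphs and quadratic forms that we need. The construction and the proofs of both theorems are in Section~\ref{sec:constr}.

\section{Preliminaries}\label{sec:prelim}

A balanced \emph{blow-up} of a $3$-graph $H$ is obtained by replacing its vertices with disjoint parts of equal size, and each edge with all triples meeting the three corresponding parts. If the parts have size $p$, each induced copy of a $k$-vertex $3$-graph $F$ in $H$ gives $p^k$ induced copies in the blow-up. Letting $p\to\infty$, we get
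\begin{equation}\label{eq:blowup}
I(F)\ge\frac{k!\,N(F,H)}{|V(H)|^k}.
\end{equation}

A \emph{two-graph} is a $3$-graph in which every four vertices span an even number of edges. For any graph $G$, the triples spanning an odd number of edges of $G$ form a two-graph, because each pair in a four-element set lies in two of its triples. The \emph{link} of a vertex $v$ in a $3$-graph is the graph on the remaining vertices in which $xy$ is an edge whenever $vxy$ is an edge of the $3$-graph.

\begin{lem}\label{lem:link}
Let $F$ and $F'$ be two-graphs and let $\varphi:V(F)\to V(F')$ be a bijection. If, for some vertex $v$, the map $\varphi$ is an isomorphism from the link of $v$ to the link of $\varphi(v)$, then it is an isomorphism from $F$ to $F'$.
\end{lem}

\begin{proof}
The map preserves edges and non-edges containing $v$. Any other triple $xyz$ is an edge exactly when an odd number of $vxy$, $vyz$, $vxz$ are edges, and the same rule holds in $F'$.
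\end{proof}

In the random two-graph, the link of a vertex $v$ is a uniformly random graph, as one sees by conditioning on the edges of $G(n,1/2)$ at $v$. By Lemma~\ref{lem:link}, every two-graph $F$ on $k$ vertices therefore satisfies
\begin{equation}\label{eq:random}
r(F)=\frac{k!}{|\Aut(F)|}\,2^{-\binom{k-1}{2}}.
\end{equation}
Every four vertices of $C_5$ span two edges, so $C_5$ is a two-graph. It has ten automorphisms, which gives $r(C_5)=3/16$. Each of its links is isomorphic to $P_4$.

Let $V$ be a finite-dimensional vector space over $\F$. A \emph{quadratic form} on $V$ is a function $Q:V\to\F$ such that
\[
B(x,y)=Q(x+y)+Q(x)+Q(y)
\]
is bilinear. We call $B$ the \emph{polar form} of $Q$. It is symmetric, and we have $Q(0)=0$ and $B(x,x)=0$. For $a_i\in\F$ and $x_i\in V$, induction gives
\begin{equation}\label{eq:expand}
Q\Big(\sum_i a_ix_i\Big)=\sum_i a_iQ(x_i)+\sum_{i<j}a_ia_jB(x_i,x_j).
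\end{equation}
The \emph{radical} of $B$ is the subspace $R=\{h: B(x,h)=0\text{ for all }x\in V\}$, and $Q$ is \emph{non-degenerate} if $R=\{0\}$. Put
\[
S(Q)=\sum_{x\in V}(-1)^{Q(x)}.
\]

\begin{lem}\label{lem:gauss}
The number $S(Q)^2$ is equal to $0$ or to $|V||R|$. If $Q$ is non-degenerate, it is equal to $|V|$.
\end{lem}

\begin{proof}
We have
\[
S(Q)^2=\sum_{x,h\in V}(-1)^{Q(x)+Q(x+h)}
=\sum_{h\in V}(-1)^{Q(h)}\sum_{x\in V}(-1)^{B(x,h)}
=|V|\sum_{h\in R}(-1)^{Q(h)}.
\]
The restriction of $Q$ to $R$ is linear. Hence the last sum is $|R|$ if this restriction is zero, and it is $0$ otherwise.
\end{proof}

Thus a non-degenerate form in dimension $2m$ has $S(Q)=\eps2^m$ for some $\eps\in\{-1,1\}$, called the \emph{type} of $Q$. Writing $t=2^m$, the number of zeros of $Q$ is
\begin{equation}\label{eq:zeros}
n_m^\eps=\frac{t(t+\eps)}{2}.
\end{equation}
Both types occur for every $m\ge1$. Indeed, the forms
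\[
Q_m^+(z)=z_1z_2+z_3z_4+\dots+z_{2m-1}z_{2m},\qquad Q_m^-(z)=Q_m^+(z)+z_1^2+z_2^2
\]
on $\F^{2m}$ are non-degenerate. Summing over each pair of coordinates separately shows that their types are $1$ and $-1$, respectively.

\section{Constructions}\label{sec:constr}

Let $Q$ be a non-degenerate quadratic form on $V$. Define a $3$-graph $H(Q)$ as follows. Its vertices are all vectors $x$ with $Q(x)=0$, including the zero vector. Three distinct vertices $x,y,z$ form an edge if
\[
Q(x+y+z)=1.
\]
By \eqref{eq:expand}, this condition reads $B(x,y)+B(y,z)+B(x,z)=1$. So $H(Q)$ is a two-graph, and two non-zero vertices $x,y$ are adjacent in the link of $0$ exactly when $B(x,y)=1$.

The next lemma allows us to count only the copies that contain the vertex $0$.

\begin{lem}\label{lem:shift}
For every vertex $v$ of $H(Q)$, there are a non-degenerate form $Q'$ on $V$, of the same type as $Q$, and an isomorphism from $H(Q)$ to $H(Q')$ which takes $v$ to $0$.
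\end{lem}

\begin{proof}
Let $Q'(x)=Q(x+v)=Q(x)+B(x,v)$. This form has the same polar form as $Q$, and $S(Q')=S(Q)$. The map $x\mapsto x+v$ is a bijection from the zeros of $Q$ to the zeros of $Q'$. It is an isomorphism, since
\[
Q'\big((x+v)+(y+v)+(z+v)\big)=Q(x+y+z).\qedhere
\]
\end{proof}

\subsection{The tight five-cycle}

\begin{proof}[Proof of Theorem~\ref{thm:C5}]
Let $Q$ be a non-degenerate form of type $-1$ on a space $V$ of dimension $2m$, and let $t=2^m$. Call an ordered pair $(a,b)$ of vectors \emph{hyperbolic} if $Q(a)=Q(b)=0$ and $B(a,b)=1$.

\begin{clm}\label{clm:pairs}
The number of hyperbolic pairs is
\[
h_m=\frac{t^2(t+1)(t-2)}{8}.
\]
For each such pair $(a,b)$, the subspace $U=\{x:B(a,x)=B(b,x)=0\}$ has dimension $2m-2$, and the restriction of $Q$ to $U$ is non-degenerate of type $-1$.
\end{clm}

\begin{proof}
By \eqref{eq:zeros}, there are $(t+1)(t-2)/2$ non-zero vectors $a$ with $Q(a)=0$. For each of them, $t^2/2$ vectors $b$ satisfy $B(a,b)=1$. The involution $b\mapsto a+b$ preserves this condition and changes the value of $Q$. Hence exactly $t^2/4$ of these vectors have $Q(b)=0$, which gives the formula.

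The form $B$ is non-degenerate on the plane $\langle a,b\rangle$. So $V$ is the orthogonal direct sum of this plane and $U$, and $B$ is non-degenerate on $U$. On the plane, $Q$ takes the values $0,0,0,1$. Therefore $S(Q)=2S(Q|_U)$, and the type is preserved.
\end{proof}

From now on assume that $m\ge3$.

\begin{clm}\label{clm:paths}
The link of $0$ in $H(Q)$ contains exactly $h_mh_{m-1}/2$ induced copies of $P_4$.
\end{clm}

\begin{proof}
We count the sequences $(a,b,c,d)$ of zeros of $Q$ such that
\begin{equation}\label{eq:path}
B(a,b)=B(b,c)=B(c,d)=1,\qquad B(a,c)=B(a,d)=B(b,d)=0.
\end{equation}
The four vectors in such a sequence are distinct and non-zero, because the rows of the adjacency matrix of $P_4$ are distinct and non-zero. So these sequences are precisely the induced four-vertex paths of the link, each listed in its two directions.

The pair $(a,b)$ must be hyperbolic. Fix it, let $U$ be as in Claim~\ref{clm:pairs}, and substitute $c'=a+c$. The conditions $B(a,c)=0$ and $B(b,c)=1$ are equivalent to $c'\in U$. The conditions $B(a,d)=B(b,d)=0$ are equivalent to $d\in U$. For $c',d\in U$ we have
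\[
Q(c)=Q(a)+Q(c')+B(a,c')=Q(c'),\qquad B(c,d)=B(c',d).
\]
Thus $(a,b,c,d)$ is a sequence of zeros satisfying \eqref{eq:path} if and only if $(c',d)$ is a hyperbolic pair in $U$. By Claim~\ref{clm:pairs}, there are $h_m$ choices of $(a,b)$ and then $h_{m-1}$ choices of $(c',d)$.
\end{proof}

By Lemma~\ref{lem:link}, a set of five vertices containing $0$ induces $C_5$ if and only if its other four vertices induce $P_4$ in the link of $0$. Claim~\ref{clm:paths} holds for every non-degenerate form of type $-1$ on $V$. So, by Lemma~\ref{lem:shift}, every vertex of $H(Q)$ lies in $h_mh_{m-1}/2$ induced copies of $C_5$. There are $n=t(t-1)/2$ vertices, and hence
\[
N(C_5,H(Q))=\frac{n\,h_mh_{m-1}}{10}.
\]
Since $h_{m-1}=t^2(t+2)(t-4)/128$, inequality \eqref{eq:blowup} yields
\[
I(C_5)\ge\frac{12\,h_mh_{m-1}}{n^4}
=\frac{3}{16}\cdot\frac{(t+1)(t+2)(t-2)(t-4)}{(t-1)^4}.
\]
This formula gives the last four rows of Table~\ref{tab:values}. For $m=5$ we have $t=32$, so
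\[
I(C_5)\ge\frac3{16}\cdot\frac{33\cdot34\cdot30\cdot28}{31^4}=\frac{176715}{923521}.\qedhere
\]
\end{proof}

\subsection{Other hypergraphs}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Let $F$ have $k\ge5$ vertices. If $F$ is not a two-graph, then $r(F)=0$, while \eqref{eq:blowup} with $H=F$ gives $I(F)>0$. So assume that $F$ is a two-graph.

Put $s=k-1$, label the vertices of $F$ by $0,1,\dots,s$, and let $(L_{ij})$ be the adjacency matrix of the link of $0$. Define a quadratic form on $\F^s$ by
\[
q(a)=\sum_{i<j}L_{ij}a_ia_j.
\]
Let $Q$ be a non-degenerate form of type $\eps$ on a space $V$ of dimension $2m$. Put $t=2^m$ and $n=n_m^\eps$. By an \emph{embedding} we mean an isomorphism from $F$ to an induced subhypergraph of $H(Q)$. All implicit constants below depend only on $k$.

\begin{clm}\label{clm:count}
The number of embeddings is
\[
n^k\,2^{-\binom s2}\left(1+\frac{\eps\,(S(q)-k)}{t}+O(t^{-2})\right).
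\]
\end{clm}

\begin{proof}
Let $M$ be the number of sequences $x=(x_1,\dots,x_s)\in V^s$ such that
\begin{equation}\label{eq:system}
Q(x_i)=0\ \text{ for all } i,\qquad B(x_i,x_j)=L_{ij}\ \text{ for all } i<j.
\end{equation}
For a symmetric $s\times s$ matrix $W$ over $\F$, consider the quadratic form
\[
Q_W(x)=\sum_iW_{ii}Q(x_i)+\sum_{i<j}W_{ij}B(x_i,x_j)
\]
on $V^s$. The indicator of an equation $y=0$ over $\F$ is $\frac12\sum_{w\in\F}(-1)^{wy}$. Applying this to each of the $\binom{s+1}2$ equations in \eqref{eq:system}, we obtain
\begin{equation}\label{eq:fourier}
M=2^{-\binom{s+1}{2}}\sum_W(-1)^{\sum_{i<j}W_{ij}L_{ij}}\,S(Q_W),
\end{equation}
where $W$ ranges over all symmetric matrices. We split the sum according to the rank of $W$.

The zero matrix contributes $|V|^s=t^{2s}$.

A symmetric matrix of rank one over $\F$ equals $aa^{\mathsf T}$ for a unique non-zero $a\in\F^s$. Its sign in \eqref{eq:fourier} is $(-1)^{q(a)}$, and \eqref{eq:expand} gives $Q_W(x)=Q(\sum_ia_ix_i)$. As $x$ ranges over $V^s$, the vector $\sum_ia_ix_i$ takes each value $|V|^{s-1}$ times. Hence $S(Q_W)=\eps t^{2s-1}$, and the matrices of rank one together contribute $\eps(S(q)-1)t^{2s-1}$.

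For any $W$, the polar form of $Q_W$ is $\sum_{i,j}W_{ij}B(x_i,y_j)$. Since $B$ is non-degenerate, its radical consists of those $x$ for which $\sum_iW_{ij}x_i=0$ for every $j$. This subspace has $|V|^{s-\rk W}$ elements, so Lemma~\ref{lem:gauss} gives $|S(Q_W)|\le t^{2s-\rk W}$. The matrices of rank at least two therefore contribute $O(t^{2s-2})$.

Altogether,
\[
M=2^{-\binom{s+1}2}t^{2s}\left(1+\frac{\eps(S(q)-1)}{t}+O(t^{-2})\right).
\]
By \eqref{eq:zeros} we have $n^s=2^{-s}t^{2s}(1+\eps/t)^s$, and so
\[
\frac{M}{n^s}=2^{-\binom s2}\left(1+\frac{\eps(S(q)-1-s)}{t}+O(t^{-2})\right).
\]

By Lemma~\ref{lem:link}, the embeddings which send $0$ to $0$ correspond to the solutions of \eqref{eq:system} with distinct non-zero entries. At most $\binom k2n^{s-1}=O(n^st^{-2})$ solutions have a zero entry or two equal entries, and they are absorbed by the error term. The estimate depends on $Q$ only through its dimension and type. By Lemma~\ref{lem:shift}, it therefore holds for each of the $n$ possible images of the vertex $0$. Summing over these images proves the claim.
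\end{proof}

It remains to check that the term of order $1/t$ does not vanish.

\begin{clm}\label{clm:nonzero}
$S(q)\ne k$.
\end{clm}

\begin{proof}
Suppose that $S(q)=k$. By Lemma~\ref{lem:gauss}, we have $k^2=2^{k-1+\rho}$, where $\rho\ge0$ is the dimension of the radical of the polar form of $q$. Thus $k$ is a power of two, and $k\ge5$ forces $k\ge8$. But $k^2<2^{k-1}$ for every $k\ge8$, a contradiction.
\end{proof}

Choose $\eps$ to be the sign of $S(q)-k$. By Claims~\ref{clm:count} and~\ref{clm:nonzero}, for sufficiently large $m$ there are more than $n^k2^{-\binom s2}$ embeddings. Each induced copy of $F$ is the image of exactly $|\Aut(F)|$ of them. Using \eqref{eq:blowup} and \eqref{eq:random}, we conclude that
\[
I(F)\ge\frac{k!\,N(F,H(Q))}{n^k}>\frac{k!}{|\Aut(F)|}\,2^{-\binom{k-1}2}=r(F).\qedhere
\]
\end{proof}

For the $3$-graph with four vertices and two edges, one can take $q(a)=a_1a_2$ on $\F^3$. Then $S(q)=4=k$, so the term of order $1/t$ vanishes. This agrees with the optimality of the value $3/4$ proved in~\cite{FV}.

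\end{document}
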